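\documentclass[leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\st}{\textup{st}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Lip}{Lip}

\title[Systolic inequalities via winding numbers]{Systolic inequalities for metric surfaces via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp systolic inequalities of Ikonen, Marti and Vikman for length metrics on the torus and on the real projective plane. Both follow from one estimate, which bounds the Hausdorff measure of a metric disk from below by the areas that its boundary encloses under Lipschitz maps to the plane. The estimate is proved with the Brouwer degree, the coarea inequality, the area formula and planar convexity. We use neither uniformization nor Sobolev maps, and we do not assume the Finsler case.
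\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For a metric space $(X,d)$, let $\sys(X,d)$ be the infimum of the lengths of its non-contractible loops, and let $\Area(X,d)=\cH^2(X)$ be its two-dimensional Hausdorff measure. On a Riemannian surface this is the usual area, and on a reversible Finsler surface it is the Busemann--Hausdorff area. The first sharp bounds relating the two quantities are due to Loewner and Pu \cite{Pu}.

\medskip
\textbf{The Riemannian inequalities.} Riemannian two-tori satisfy $\Area\geq\frac{\sqrt3}{2}\sys^2$, and Riemannian projective planes satisfy $\Area\geq\frac2\pi\sys^2$.
\medskip

Allowing Finsler metrics lowers the first constant and leaves the second unchanged.

\medskip
\textbf{The Finsler inequalities.} Reversible Finsler two-tori satisfy $\Area\geq\frac\pi4\sys^2$, and reversible Finsler projective planes satisfy $\Area\geq\frac2\pi\sys^2$.
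\medskip

For the torus, this was shown by Balacheff and Gil Moreno de Mora \cite{BG} on the basis of work of Burago and Ivanov \cite{BI02,BI12}. For the projective plane it is a theorem of Ivanov \cite{Iv11}.

Ikonen, Marti and Vikman \cite{IMV} recently extended the Finsler inequalities to all length metrics. They parametrize a metric disk by a Sobolev map, using the uniformization theorem of Ntalampekos and Romney \cite{NR}. Results of Lytchak, Wenger and Young \cite{LW,LWY} then take them from Sobolev to Lipschitz fillings, to which the minimality theorems of \cite{BI12} and \cite{Iv09,Iv11} apply. For the torus they also construct rectifiable Jordan curves in the universal cover and glue collars along them.

\subsection{Main results}
We give a direct proof of the two main theorems of \cite{IMV}.

\begin{theorem}\label{thm-torus}
Every length space $(\T,d)$ homeomorphic to the two-torus satisfies
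\[
\Area(\T,d)\geq\frac\pi4\sys(\T,d)^2 .
\]
The bound is attained by $\R^2/\Z^2$ with the supremum norm.
\end{theorem}

\begin{theorem}\label{thm-projective}
Every length space $(\RP^2,d)$ homeomorphic to the real projective plane satisfies
\[
\Area(\RP^2,d)\geq\frac2\pi\sys(\RP^2,d)^2 .
\]
The bound is attained by the Riemannian metrics of constant curvature.
\end{theorem}

A \emph{metric disk} is a metric space $X$ homeomorphic to the closed unit disk, and $\partial X$ is its boundary circle. For a continuous map $P\colon X\to\R^2$, let $W(P)$ be the open set of points of $\R^2\setminus P(\partial X)$ around which $P|_{\partial X}$ has non-zero winding number. We write $|A|$ for the Lebesgue measure of $A\subset\R^2$. Both theorems come from the following estimate.

\begin{proposition}\label{prop-winding}
Let $g_1,\dots,g_n$ be real Lipschitz functions on a metric disk $X$, and put $w=\sum_{i<j}|W(g_i,g_j)|$.
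\begin{enumerate}
\item[(a)] If $\sum_i\Lip(g_i)\leq1$, then $\cH^2(X)\geq\pi w$.
\item[(b)] If $\sum_i|g_i(x)-g_i(y)|\leq d(x,y)$ for all $x,y\in X$, then $\cH^2(X)\geq\frac4\pi w$.
\end{enumerate}
\end{proposition}

For the torus, we apply (a) to Lipschitz extensions of linear functions on $\Z^2$. For the projective plane, we apply (b) to differences of distances to consecutive boundary points. The sets $W(g_i,g_j)$ are then squares, and counting them gives the next statement.

\begin{proposition}\label{prop-hemisphere}
Let $X$ be a geodesic metric disk such that $\partial X$, with the restricted metric, is isometric to $\R/2\pi\Z$. Then $\cH^2(X)\geq2\pi$.
\end{proposition}

Two observations make the proof short. First, there is no need to parametrize $X$. It is enough to invert each map $(g_i,g_j)$ over almost all of $W(g_i,g_j)$, and a degree argument shows that this can be done by countably many Lipschitz maps (Lemma~\ref{lem-sections}). Second, the information that Ivanov obtains from the cyclic order of gradients can be replaced by an inequality between distances, which needs no smoothness (Lemma~\ref{lem-l1}). The auxiliary filling results of \cite{IMV}, which include Proposition~\ref{prop-hemisphere} for disks that need not be geodesic, are not used here, and we do not reprove them in that generality.

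Several ingredients are borrowed. Lemma~\ref{lem-convex}(a) is \cite[Proposition 2.2]{BI12}. Its proof by mixed areas, the idea of projecting to all pairs of coordinates, and the linear functions in Section~\ref{sec-comparison} all come from that paper. The reduction of the torus to its stable norm follows \cite{BI02,BG,IMV}. The reduction of the projective plane to a disk, and the use of distances to equally spaced boundary points, are as in \cite{Iv11}. Lemma~\ref{lem-l1} is a metric version of a known property of planar graphs \cite[Lemma 2]{MWW}; see also \cite{HST,LP}. Our count of squares parallels Cossarini's count of crossings in wall systems \cite{Co}. The maximal function in Lemma~\ref{lem-sections} is used as in the slicing criterion for rectifiability of currents \cite[Section 7]{AK}. Degree theory was combined with rectifiable subsets of metric manifolds by Basso, Marti and Wenger \cite{BMW}, who rely on Bate's perturbation theorem or on uniformization.

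\subsection{Structure of the paper}
Section~\ref{sec-pre} lists the classical facts that we use. Propositions~\ref{prop-winding} and~\ref{prop-hemisphere} are proved in Section~\ref{sec-disks}, Theorem~\ref{thm-torus} in Section~\ref{sec-torus}, and Theorem~\ref{thm-projective} in Section~\ref{sec-projective}.

\section{Preliminaries}\label{sec-pre}

Open balls are denoted by $B(x,r)$, and Hausdorff measures are normalized so that $\cH^m$ is Lebesgue measure on $\R^m$. By McShane's lemma, a real $L$-Lipschitz function on a subset of a metric space has an $L$-Lipschitz extension to the whole space.

\medskip
\textbf{Coarea inequality} \cite[2.10.25]{Fe}. We only need the following consequence. If $X$ is a compact metric space with $\cH^2(X)<\infty$ and $f\colon X\to\R^m$ is Lipschitz, where $m\in\{1,2\}$, then $\cH^{2-m}(f^{-1}(y))<\infty$ for almost every $y\in\R^m$.

\medskip
\textbf{Area formula} \cite{Ki}. Let $\varphi$ be a bi-Lipschitz embedding of a Borel set $E\subset\R^2$ into a metric space. For almost every $a\in E$ there is a norm $\norm{\cdot}_a$ on $\R^2$ such that $d(\varphi(b),\varphi(a))=\norm{b-a}_a+o(|b-a|)$ as $b\to a$ in $E$. If $K_a$ is its unit ball, then
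\begin{equation}\label{eq-area}
\cH^2(\varphi(E))=\int_E\frac{\pi}{|K_a|}\,da .
\end{equation}
We also use Rademacher's theorem and the Euclidean bound $|f(E)|\leq\int_E|\det Df|$ for Lipschitz $f\colon\R^2\to\R^2$; see \cite[3.1.6, 3.2.3]{Fe}.

\medskip
\textbf{Brouwer degree.} Identify a metric disk $X$ topologically with the closed unit disk, and let $P\colon X\to\R^2$ be continuous. For open $U\subset X\setminus\partial X$, the degree $\deg(P,U,y)$ is a locally constant function of $y\in\R^2\setminus P(\partial U)$ that vanishes outside $P(U)$. Suppose that $y\notin P(\partial X)$ has finitely many preimages. For each preimage $x$, the number $\deg(P,B(x,r),y)$ is the same for all small $r$, and the sum of these local degrees is the winding number of $P|_{\partial X}$ around $y$.

\medskip
\textbf{Planar convexity} \cite{Sch}. Write $u\wedge v=\det(u,v)$, and identify linear functions on $\R^2$ with vectors by means of the scalar product. A sum of segments has area
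\begin{equation}\label{eq-zonotope}
\Bigl|\sum_i[-v_i,v_i]\Bigr|=4\sum_{i<j}|v_i\wedge v_j| .
\end{equation}
The mixed area of compact convex sets is defined by $|K+tZ|=|K|+2tV(K,Z)+t^2|Z|$ for $t\geq0$. It is additive in $Z$ under Minkowski sums and satisfies Minkowski's inequality $|K||Z|\leq V(K,Z)^2$. If $K=-K$ is a convex body with polar $K^\circ$, then $|K||K^\circ|\leq\pi^2$ by the Blaschke--Santal\'o inequality. Finally, by Minkowski's lattice point theorem, a convex set $K=-K$ with $K\cap\Z^2=\{0\}$ has area at most $4$.

\medskip
\textbf{Universal covers} \cite[Chapters 2 and 3]{BBI}. A length metric on a closed surface lifts to a geodesic metric on the universal cover, again denoted by $d$. The projection is a local isometry, and deck transformations are isometries. The systole is the infimum of $d(x,\tau x)$ over all points $x$ and all deck transformations $\tau\neq\mathrm{id}$. It is positive by compactness.

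\section{Area bounds for metric disks}\label{sec-disks}

The following lemma takes the place of uniformization.

\begin{lemma}\label{lem-sections}
Let $X$ be a metric disk with $\cH^2(X)<\infty$, and let $P\colon X\to\R^2$ be Lipschitz. Then almost all of $W(P)$ is covered by countably many compact sets, on each of which $P$ has a Lipschitz right inverse.
\end{lemma}

\begin{proof}
Let $C(y,\delta)$ be the cross formed by the closed horizontal and vertical segments of length $2\delta$ centered at $y$. We first check that
\[
M(y)\coloneqq\sup_{\delta>0}\frac{\cH^1\bigl(P^{-1}(C(y,\delta))\bigr)}{\delta}<\infty
\quad\text{for almost every }y\in\R^2 .
\]
By the coarea inequality, $A\mapsto\cH^1(P^{-1}(A))$ is a finite Borel measure on almost every horizontal line. Its Hardy--Littlewood maximal function is therefore finite almost everywhere on that line. The same holds for vertical lines, and Fubini's theorem gives the claim.\footnote{The maximal functions are Borel in $y\in\R^2$. Indeed, let $I$ be a closed segment. By compactness, an open cover of $P^{-1}(y+I)$ also covers $P^{-1}(y'+I)$ for $y'$ near $y$. Hence $y\mapsto\cH^1_\varepsilon(P^{-1}(y+I))$ is upper semicontinuous, where $\cH^1_\varepsilon$ is defined with open sets of diameter less than $\varepsilon$. Now let $\varepsilon\to0$, and note that rational $\delta$ suffice in the supremum.}

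Let $Y$ be the set of $y\in W(P)$ for which both $M(y)$ and $P^{-1}(y)$ are finite. It has full measure in $W(P)$, by the above and the coarea inequality. For $y\in Y$, the local degrees at the preimages of $y$ have non-zero sum. We can thus choose $\sigma(y)\in P^{-1}(y)$ and a positive integer $k=k(y)\geq M(y)$ such that
\begin{enumerate}
\item[(i)] $B(\sigma(y),2/k)$ misses $\partial X$ and contains no other preimage of $y$;
\item[(ii)] $\deg(P,B(\sigma(y),r),y)\neq0$ for $0<r<1/k$.
\end{enumerate}
Since $X$ is compact, $Y$ is a countable union of sets $E$ such that $k$ is constant on $E$ and $\diam\sigma(E)<1/k$. We show that $\sigma$ is Lipschitz on each of them.

Let $y,y'\in E$ be distinct, and put $x=\sigma(y)$, $x'=\sigma(y')$ and $\delta=|y-y'|$. The crosses $C(y,\delta)$ and $C(y',\delta)$ meet, so their union $C$ is connected. Let $0<r<d(x,x')$. The closure of $B(x,r)$ lies in $B(x',2/k)\setminus\{x'\}$, so by (i) it contains no preimage of $y'$. Together with (ii), this gives
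\[
\deg(P,B(x,r),y')=0\neq\deg(P,B(x,r),y).
\]
Hence $P(\partial B(x,r))$ meets $C$. In other words, the $1$-Lipschitz function $d(x,\cdot)$ takes every value $r\in(0,d(x,x'))$ on $P^{-1}(C)$. It follows that
\[
d(x,x')\leq\cH^1(P^{-1}(C))\leq2k\,|y-y'| .
\]
Thus $\sigma|_E$ extends to a Lipschitz map on the compact set $\overline E$. By continuity, the extension is a right inverse of $P$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-winding}}
We start with the linear case.

\begin{lemma}\label{lem-convex}
Let $K$ be the unit ball of a norm on $\R^2$, let $\lambda_1,\dots,\lambda_n$ be linear functions, and put $S=\sum_{i<j}|\lambda_i\wedge\lambda_j|$.
\begin{enumerate}
\item[(a)] If $\sum_i\max_K|\lambda_i|\leq1$, then $\pi S\leq\pi/|K|$.
\item[(b)] If $\max_K\sum_i|\lambda_i|\leq1$, then $\frac4\pi S\leq\pi/|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Z=\sum_i[-\lambda_i,\lambda_i]$ has area $4S$ by \eqref{eq-zonotope}. Let $J$ be the rotation by a right angle. Adding the segment $t[-J\lambda_i,J\lambda_i]$ to $K$ increases its area by $4t\max_K|\lambda_i|$, so $V(K,JZ)=2\sum_i\max_K|\lambda_i|$. In case (a), Minkowski's inequality therefore gives $|K||Z|\leq4$. In case (b) we have $Z\subset K^\circ$, so $|K||Z|\leq\pi^2$.
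\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-winding}]
We may assume $\cH^2(X)<\infty$. Put $c=\pi$ in case (a) and $c=4/\pi$ in case (b). Apply Lemma~\ref{lem-sections} to each of the maps $P_{ij}=(g_i,g_j)$. The resulting right inverses are bi-Lipschitz, because the maps $P_{ij}$ are Lipschitz. List all their images in one sequence, and remove from each image the preceding ones. This gives disjoint Borel sets $A_1,A_2,\ldots\subset X$, each a bi-Lipschitz image of a planar Borel set, such that $|W(P_{ij})|\leq\sum_m|P_{ij}(A_m)|$ for all $i<j$. It remains to prove that each of these sets $A=\varphi(E)$ satisfies
\begin{equation}\label{eq-piece}
c\sum_{i<j}|P_{ij}(A)|\leq\cH^2(A).
\end{equation}

Extend the functions $g_i\circ\varphi$ to Lipschitz functions on $\R^2$. Almost every $a\in E$ is a density point of $E$ at which $\norm{\cdot}_a$ exists and the extensions have differentials $\lambda_i^a$. At such a point, every $v\in\R^2$ is a limit of vectors $(b_l-a)/t_l$ with $b_l\in E$ and $t_l\downarrow0$. Passing to the limit in difference quotients, we get $|\lambda_i^a(v)|\leq\Lip(g_i)\norm{v}_a$ in case (a), and $\sum_i|\lambda_i^a(v)|\leq\norm{v}_a$ in case (b). By Lemma~\ref{lem-convex} and \eqref{eq-area},
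\[
c\sum_{i<j}|P_{ij}(A)|\leq\int_E c\sum_{i<j}|\lambda_i^a\wedge\lambda_j^a|\,da\leq\int_E\frac{\pi}{|K_a|}\,da=\cH^2(A),
\]
which is \eqref{eq-piece}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-hemisphere}}
The next lemma supplies functions for part (b) of Proposition~\ref{prop-winding}.

\begin{lemma}\label{lem-l1}
Let $X$ be a geodesic metric disk, and let $p_i$, $i\in\Z/n\Z$, be distinct points of $\partial X$ in cyclic order. Then the functions
\[
g_i=\tfrac14\bigl(d(\cdot,p_i)-d(\cdot,p_{i+1})\bigr)
\]
satisfy $\sum_i|g_i(x)-g_i(y)|\leq d(x,y)$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
Fix $x,y$ and put $u=d(x,\cdot)-d(y,\cdot)$. If $z$ lies on a shortest path from $x$ to a point $p$, then
\[
u(z)=d(x,p)-d(z,p)-d(y,z)\leq u(p).
\]
So every point of $\{u<t\}$ is joined to $x$ by a path in that set. By symmetry, every point of $\{u>t\}$ is joined to $y$ by a path in that set.

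For $t$ different from all $u(p_i)$, let $\nu(t)$ be the number of sign changes of the cyclic sequence $u(p_i)-t$. This number is even. If $\nu(t)\geq4$, there are a path in $\{u<t\}$ and a path in $\{u>t\}$ whose endpoints alternate on $\partial X$. In a disk two such paths must meet, which is absurd. So $\nu(t)\leq2$. Since $|u|\leq d(x,y)$, we obtain
\[
4\sum_i|g_i(x)-g_i(y)|=\sum_i|u(p_i)-u(p_{i+1})|=\int_{-d(x,y)}^{d(x,y)}\nu(t)\,dt\leq4\,d(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-hemisphere}]
Let $m\geq2$ and $h=\pi/m$. Divide $\partial X$ into $2m$ arcs $I_i=[p_i,p_{i+1}]$ of length $h$, and define $g_i$ as in Lemma~\ref{lem-l1}. Along $\partial X$, the function $g_i$ increases from $-h/4$ to $h/4$ on $I_i$, decreases back on the opposite arc $I_{i+m}$, and is constant on the two remaining arcs.

If $i\not\equiv j\pmod m$, the arcs $I_i,I_{i+m}$ alternate with the arcs $I_j,I_{j+m}$. Thus $(g_i,g_j)|_{\partial X}$ runs once around the boundary of the square $[-h/4,h/4]^2$, and $|W(g_i,g_j)|=h^2/4$. There are $2m(m-1)$ such unordered pairs. Proposition~\ref{prop-winding}(b) gives
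\[
\cH^2(X)\geq\frac4\pi\cdot2m(m-1)\cdot\frac{\pi^2}{4m^2}=2\pi\Bigl(1-\frac1m\Bigr).
\]
Now let $m\to\infty$.
\end{proof}

\section{The inequality for the torus}\label{sec-torus}

Identify $\T$ with $\R^2/\Z^2$, lift $d$ to a $\Z^2$-invariant geodesic metric on $\R^2$, and put $s=\sys(\T,d)$. We show that the unit ball $K$ of the stable norm satisfies $|K|\leq4/s^2$ and $\Area(\T,d)\geq\pi/|K|$.

\subsection{The stable norm}
The material of this subsection is classical; compare \cite[Section 8.5]{BBI}. We include the proofs.

\begin{lemma}\label{lem-multiples}
For $x\in\R^2$, $z\in\Z^2\setminus\{0\}$ and $k\in\Z\setminus\{0\}$, we have $d(x,x+kz)\geq|k|s$.
\end{lemma}

\begin{proof}
Fix $z$ and put $L(k)=\min_x d(x,x+kz)$, so that $L(k)\geq s$. We prove $L(k)\geq|k|s$ by induction on $\lfloor L(k)/s\rfloor$. We may assume $|k|\geq2$.

Let $\gamma\colon[0,L(k)]\to\R^2$ be a unit-speed shortest path from some $x$ to $x+kz$. It projects to a loop that winds $k$ times around the cylinder $\R^2/\Z z$. A simple loop in a cylinder has winding number $0$ or $\pm1$, so there are $0\leq a<b<L(k)$ and $j\in\Z$ with $\gamma(b)=\gamma(a)+jz$. Here $j\neq0$ because $\gamma$ is injective, and $j\neq k$ because $b-a<L(k)$. Deleting $\gamma|_{[a,b]}$ and translating the last part of $\gamma$ by $-jz$ leaves a path from $x$ to $x+(k-j)z$. Hence $L(k)\geq L(j)+L(k-j)$. Each summand is at least $s$, and so each is at most $L(k)-s$. By induction, $L(k)\geq(|j|+|k-j|)s\geq|k|s$.
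\end{proof}

The function $z\mapsto d(0,z)$ is even and subadditive on $\Z^2$. Therefore the limit $\norm{z}_\st=\lim_{k\to\infty}d(0,kz)/k$ exists, and it extends by homogeneity and continuity to a seminorm on $\R^2$. Lemma~\ref{lem-multiples} and subadditivity give
\begin{equation}\label{eq-stable}
s\leq\norm{z}_\st\leq d(0,z)\qquad\text{for }z\in\Z^2\setminus\{0\}.
\end{equation}
Let $K=\{v\in\R^2:\norm{v}_\st\leq1\}$. Minkowski's lattice point theorem, applied to $\{v:\norm{v}_\st<s\}$, yields
\begin{equation}\label{eq-minkowski}
|K|\leq4/s^2 .
\end{equation}
In particular $K$ is bounded, being a convex neighborhood of the origin of finite area.

\subsection{Comparison of areas}\label{sec-comparison}

\begin{proposition}\label{prop-comparison}
The unit ball of the stable norm satisfies $\Area(\T,d)\geq\pi/|K|$.
\end{proposition}

\begin{proof}
By approximation, it suffices to prove $\Area(\T,d)\geq\pi/|Q|$ for every convex polygon $Q=-Q$ containing $K$. Let $\pm e_1,\dots,\pm e_n$ be the edge vectors of $Q$, so that $Q=\sum_i[-e_i/2,e_i/2]$. Put
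\[
\lambda_i(v)=\frac{e_i\wedge v}{|Q|},\qquad L_i=\max_Q|\lambda_i| .
\]
The two triangles spanned by the origin and the edges parallel to $e_i$ have total area $L_i|Q|$, and these $2n$ triangles tile $Q$. Together with \eqref{eq-zonotope}, this shows that
\begin{equation}\label{eq-weights}
\sum_iL_i=1,\qquad\sum_{i<j}|\lambda_i\wedge\lambda_j|=\frac1{|Q|} .
\end{equation}

Since $K\subset Q$, we have $|\lambda_i|\leq L_i\norm{\cdot}_\st$. By \eqref{eq-stable}, the restriction of $\lambda_i$ to $\Z^2$ is $L_i$-Lipschitz with respect to $d$. Extend it to an $L_i$-Lipschitz function $g_i$ on $(\R^2,d)$. The difference $g_i-\lambda_i$ is bounded, because it vanishes on $\Z^2$ and all unit lattice squares have the same finite $d$-diameter.

For $i<j$, let $\Lambda_{ij}$ be the linear isomorphism $(\lambda_i,\lambda_j)$. There is a constant $b$ such that the maps $\Lambda_{ij}^{-1}\circ(g_i,g_j)$ move every point by Euclidean distance at most $b$. Restrict the functions $g_i$ to the metric disk $X=([0,N]^2,d)$, where $N>2b$ is an integer. The straight-line homotopy from $(g_i,g_j)$ to $\Lambda_{ij}$ shows that
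\[
W(g_i,g_j)\supset\Lambda_{ij}\bigl((b,N-b)^2\bigr).
\]
By periodicity, Proposition~\ref{prop-winding}(a) and \eqref{eq-weights},
\[
(N+1)^2\Area(\T,d)\geq\cH^2(X)\geq\pi(N-2b)^2\sum_{i<j}|\lambda_i\wedge\lambda_j|=\frac{\pi(N-2b)^2}{|Q|} .
\]
Divide by $N^2$ and let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-torus}}
Proposition~\ref{prop-comparison} and \eqref{eq-minkowski} give
\[
\Area(\T,d)\geq\frac{\pi}{|K|}\geq\frac\pi4s^2 .
\]
With the supremum norm, $\R^2/\Z^2$ has systole $1$, and its area is $\pi/4$ by \eqref{eq-area}. \qed

\section{The inequality for the real projective plane}\label{sec-projective}

\begin{proof}[Proof of Theorem~\ref{thm-projective}]
Rescale so that $\sys(\RP^2,d)=\pi$. Let $(\mathbb S^2,d)$ be the universal cover and $\tau$ its deck involution, so that $\min_x d(x,\tau x)=\pi$. Choose a unit-speed shortest path $\gamma\colon[0,\pi]\to\mathbb S^2$ from a minimizing point $x$ to $\tau x$, and extend it to $\R$ by $\gamma(t+\pi)=\tau\gamma(t)$. The extension is $1$-Lipschitz and $2\pi$-periodic, and $d(\gamma(t),\gamma(t+\pi))\geq\pi$ for all $t$. It is therefore isometric on every interval of length $\pi$, and its image $\Gamma$ is isometric to $\R/2\pi\Z$.

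By the Jordan--Schoenflies theorem, $\Gamma$ bounds two closed disks in $\mathbb S^2$. Since $\cH^2(\Gamma)=0$, their measures add up to $2\Area(\RP^2,d)$. Let $X$ be one of them with $\cH^2(X)\leq\Area(\RP^2,d)$. With the restricted metric, $X$ is geodesic. Indeed, if a shortest path between two points of $X$ meets $\Gamma$, then the part between its first and last points on $\Gamma$ can be replaced by an arc of $\Gamma$ of the same length. Proposition~\ref{prop-hemisphere} now gives
\[
\Area(\RP^2,d)\geq\cH^2(X)\geq2\pi=\frac2\pi\sys(\RP^2,d)^2 .
\]
The metric of constant curvature $1$ has systole $\pi$ and area $2\pi$, so it and its multiples attain the bound.
\end{proof}

\end{document}
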